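\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Tau}{\mathcal T}
\newcommand{\Itwo}{\mathcal I_2}
\newcommand{\Ithree}{\mathcal I_3}
\newcommand{\Ifour}{\mathcal I_4}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\newcommand{\hg}{\hat\gamma}

\subjclass[2020]{20M18, 20M20, 22A15, 54H15}
\keywords{Symmetric inverse monoid, semigroup topology, waning function, Baire space}

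\title[Semigroup topologies on symmetric inverse monoids]{Classifying semigroup topologies on symmetric inverse monoids without separation axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every infinite set $X$, we classify the semigroup topologies on the symmetric inverse monoid $I_X$ whose restriction to the symmetric group is contained in the pointwise topology. No separation or countability axiom is assumed. Apart from the indiscrete topology, each is given by three waning functions and a normal subgroup of a finite symmetric group. For $X=\N$ these are exactly the second countable semigroup topologies, and every other semigroup topology has a discrete subspace of cardinality $2^{\aleph_0}$. This extends the classification of the $T_1$ second countable semigroup topologies on $I_\N$ by Bardyla, Elliott, Mitchell, and P\'eresse. We also determine the Polish semigroup topologies on all quotients of $I_\N$.
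\end{abstract}
\maketitle

\section{Introduction}

The \emph{symmetric inverse monoid} $I_X$ is the set of partial bijections of a set $X$ under composition. Its group of units is the symmetric group $\Sym(X)$, whose \emph{pointwise topology} is inherited from the power $X^X$ of the discrete space $X$. A \emph{semigroup topology} on $I_X$ is a topology making multiplication jointly continuous, and it is an \emph{inverse semigroup topology} if inversion is continuous too. Neither term includes a separation axiom.

Let $X$ be infinite, and consider the sets
\[
\{h\in I_X:(x,y)\in h\},\qquad \{h\in I_X:x\notin\dom(h)\},\qquad \{h\in I_X:y\notin\im(h)\}
\]
for $x,y\in X$. The sets of the first two kinds generate a topology $\Itwo$, those of the first and third kinds generate $\Ithree$, and all of them together generate $\Ifour$. These semigroup topologies were introduced by Elliott, Jonu\v sas, Mesyan, Mitchell, Morayne, and P\'eresse \cite{EJMMMP}, and independently by P\'erez and Uzc\'ategui \cite{PU}. By \cite{EJMMMP}, every $T_1$ semigroup topology on $I_X$ contains $\Itwo$ or $\Ithree$, and $\Ifour$ is the only $T_1$ inverse semigroup topology inducing the pointwise topology on $\Sym(X)$. The same paper shows that every second countable semigroup topology on $I_\N$ is contained in $\Ifour$.

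Bardyla, Elliott, Mitchell, and P\'eresse \cite[Theorem 2.3]{BEMP} then found all the $T_1$ second countable semigroup topologies on $I_\N$. Each is Polish and, up to inversion, is determined by a single \emph{waning function}. Theirs is the closest earlier result to ours; see \cite{BE} for a recent overview of related monoids. Both hypotheses enter their proof: the $T_1$ axiom supplies $\Itwo$ or $\Ithree$, and second countability permits a Baire category argument. On the other hand, there are natural semigroup topologies that are not $T_1$, such as the one generated by the sets of the first kind above \cite{PU}, and those pulled back from proper quotients of $I_X$. This suggests the following.

\begin{question}\label{question}
What are all the second countable semigroup topologies on $I_\N$? For an arbitrary infinite set $X$, what are all the semigroup topologies contained in $\Ifour$?
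\end{question}

Theorem~\ref{main} answers both parts of Question~\ref{question}, and strengthens \cite[Theorem 2.3]{BEMP} in three ways. First, it has no separation hypothesis. This brings in two further waning functions, together with a congruence. Second, it applies to every infinite set $X$, under a hypothesis on $\Sym(X)$ alone. Third, for $X=\N$ it weakens second countability to the absence of a discrete subspace of cardinality $2^{\aleph_0}$.

We do not use the classification in \cite{BEMP}, but we take from that paper the notion of a waning function, the idea of neighbourhoods that allow a bounded number of errors, and the device of multiplying an open set by a neighbourhood of the identity. Applying this device on both sides shows that neighbourhoods are determined on finite sets (Lemma~\ref{saturation}), and this replaces the Baire category argument. The congruences that occur are among those found by Liber \cite{Liber}; see also \cite{Sch}. The assertion about discrete subspaces relies on a theorem of Kechris and Rosendal \cite{KR}.

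Section~\ref{sec-results} contains the definitions and the statements of the results. The topologies are constructed in Section~\ref{sec-construct}, and Section~\ref{sec-classify} shows that there are no others. Separation axioms, quotients, and the order structure are treated in Section~\ref{sec-rest}.

\section{Main results}\label{sec-results}

Throughout, $X$ is an infinite set and $\N=\{0,1,2,\dots\}$. Partial bijections are composed from left to right and are regarded as subsets of $X\times X$, so that $|g|$ is the rank of $g$. The identity map on $A\subseteq X$ is $\id_A$.

\begin{definition}[\textbf{Waning function}]
A function $f:\N\to\N\cup\{\infty\}$, written $n\mapsto f_n$, is \emph{waning} if for every $n$ either $f_{n+1}=0$ or $f_n\geq f_{n+1}+1$. Here $\infty+1=\infty$. We put $\hat f_n=n+f_n$.
\end{definition}

This is the notion of \cite[Definition 2.2]{BEMP}, without the redundant value at $\omega$.

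\begin{definition}[\textbf{Waning datum}]\label{datum}
A \emph{waning datum} is a tuple $\Delta=(\alpha,\beta,\gamma,H)$ such that:
\begin{enumerate}[\rm (a)]
\item $\alpha,\beta,\gamma$ are waning functions and $s=\min\{\alpha_0,\beta_0,\gamma_0\}$ is finite;
\item $\ha_n=\alpha_0$, $\hb_n=\beta_0$, and $\hg_n=\gamma_0$ for all $n\leq s$;
\item $H$ is a normal subgroup of the symmetric group $S_{s+1}$.
\end{enumerate}
We call $s$ the \emph{level} of $\Delta$.
\end{definition}

A datum of level $0$ is simply a triple of waning functions, at least one of which is zero.

Given $s\in\N$ and a normal subgroup $H$ of $S_{s+1}$, we write $g\sim h$, for $g,h\in I_X$, if one of the following holds:
\begin{itemize}
\item $g=h$;
\item $|g|\leq s$ and $|h|\leq s$;
\item $g$ and $h$ have rank $s+1$, the same domain, and the same image, and $gh^{-1}\in H$.
\end{itemize}
In the last case $\Sym(\dom(g))$ is identified with $S_{s+1}$ by enumerating $\dom(g)$. Since $H$ is normal, the enumeration is irrelevant. Given a waning datum and finite $k,g\in I_X$, we write
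\begin{align*}
k\leq g&\quad\text{if } k\subseteq g\text{ and }|g|\leq\hg_{|k|},\\
k\sqsubseteq g&\quad\text{if } k\sim k'\leq g\text{ for some }k'.
\end{align*}
A \emph{window} is a pair $w=(A,B)$ of finite subsets of $X$, and $g$ \emph{lies in} $w$ if $g\subseteq A\times B$.

\begin{definition}[\textbf{The topology $\Tau_\Delta$}]
Let $\Delta=(\alpha,\beta,\gamma,H)$ be a waning datum. For $k$ and $g$ lying in a window $w=(A,B)$, put
\begin{align*}
V(k,w)&=\{h\in I_X: k\subseteq h,\ |\dom(h)\cap A|\leq\ha_{|k|},\ |\im(h)\cap B|\leq\hb_{|k|}\},\\
W(g,w)&=\bigcup\{V(k,w): k\text{ lies in }w\text{ and }k\sqsubseteq g\}.
\end{align*}
The topology on $I_X$ generated by all the sets $W(g,w)$ is denoted by $\Tau_\Delta$.
\end{definition}

Informally, an element near $g$ is obtained in three steps. We delete some pairs of $g$, as permitted by $\gamma$. We move within a $\sim$-class. Finally we add pairs, with $\alpha$ and $\beta$ bounding the numbers of new domain and image points inside the window.

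\begin{theorem}\label{main}
Let $X$ be an infinite set and let $\Tau$ be a semigroup topology on $I_X$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item the topology induced by $\Tau$ on $\Sym(X)$ is contained in the pointwise topology;
\item $\Tau\subseteq\Ifour$;
\item $\Tau$ is indiscrete, or $\Tau=\Tau_\Delta$ for some waning datum $\Delta$.
\end{enumerate}
If $X=\N$, then these are also equivalent to each of:
\begin{enumerate}[\rm (i)]
\setcounter{enumi}{3}
\item $\Tau$ is second countable;
\item $(I_\N,\Tau)$ has no discrete subspace of cardinality $2^{\aleph_0}$.
\end{enumerate}
Conversely, every $\Tau_\Delta$ is a semigroup topology that is not indiscrete, and distinct waning data give distinct topologies.
\end{theorem}

A waning function is either constantly $\infty$ or eventually zero, so there are countably infinitely many waning data.

\begin{corollary}
There are exactly $\aleph_0$ second countable semigroup topologies on $I_\N$. They include every hereditarily Lindel\"of and every hereditarily separable semigroup topology on $I_\N$.
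\end{corollary}

The next theorem locates the previously known topologies in the classification.

\begin{theorem}\label{separation}
Let $\Delta=(\alpha,\beta,\gamma,H)$ be a waning datum of level $s$. Then $\Tau_\Delta$ is:
\begin{enumerate}[\rm (a)]
\item $T_0$ if and only if $s=0$;
\item $T_1$ if and only if it is Hausdorff, if and only if $\gamma=0$ and one of $\alpha,\beta$ is $0$;
\item an inverse semigroup topology if and only if $\alpha=\beta$.
\end{enumerate}
\end{theorem}

For $X=\N$, the data $(0,f,0,1)$ and $(f,0,0,1)$ give the topologies $\Tau_f$ and $\Tau_f^{-1}$ of \cite{BEMP}; compare Lemma~\ref{basis} with \cite[Lemma 3.5]{BEMP}. The $T_0$ topology from \cite{PU} mentioned above has datum $(\infty,\infty,0,1)$.

The data of positive level describe proper quotients of $I_\N$, and yield the following extension of \cite[Theorem 2.5]{BEMP}.

\begin{theorem}\label{quotients}
Let $M$ be a $T_1$ topological semigroup with more than one element and no discrete subspace of cardinality $2^{\aleph_0}$. If $M$ is a homomorphic image of the abstract semigroup $I_\N$, then $M$ is topologically isomorphic to $(I_\N,\Tau_\Delta)/{\sim}$ for a waning datum with $\gamma_0=\min\{\alpha_0,\beta_0\}$. Conversely, each such quotient is a topological semigroup homeomorphic to the Baire space $\N^\N$.
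\end{theorem}

For waning data $\Delta=(\alpha,\beta,\gamma,H)$ and $\Delta'=(\alpha',\beta',\gamma',H')$, write $\Delta\preceq\Delta'$ if $\alpha\geq\alpha'$, $\beta\geq\beta'$, and $\gamma\geq\gamma'$ pointwise and, in case the two levels are equal, $H\supseteq H'$.

\begin{theorem}\label{order}
We have $\Tau_\Delta\subseteq\Tau_{\Delta'}$ if and only if $\Delta\preceq\Delta'$. The semigroup topologies on $I_X$ contained in $\Ifour$ form a countable complete lattice whose isomorphism type is independent of $X$. It has no infinite strictly ascending sequence and no infinite antichain.
\end{theorem}

\section{From waning data to semigroup topologies}\label{sec-construct}

Fix a waning datum $\Delta=(\alpha,\beta,\gamma,H)$ of level $s$. This section has three goals:
\begin{enumerate}[\rm (a)]
\item to describe the neighbourhoods in $\Tau_\Delta$ (Lemma~\ref{basis});
\item to prove that multiplication is continuous (Theorem~\ref{continuous});
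\item to recover $\Delta$ from $\Tau_\Delta$ (Lemmas~\ref{recover} and~\ref{order-lemma}).
\end{enumerate}

Every waning function $f$ is non-increasing and satisfies
\begin{equation}\label{wane}
m\leq n\text{ and }f_n>0\quad\Longrightarrow\quad \hat f_n\leq\hat f_m.
\end{equation}
By Definition~\ref{datum}, one of $\alpha,\beta,\gamma$ vanishes from $s$ onwards, and
\begin{equation}\label{min}
\min\{\ha_n,\hb_n,\hg_n\}=\max\{n,s\}\qquad\text{for all }n\in\N.
\end{equation}
Also, for finite $k$, the numbers $\ha_{|k|},\hb_{|k|},\hg_{|k|}$ depend only on the $\sim$-class of $k$. In particular,
\begin{equation}\label{size}
k\sqsubseteq g\quad\Longrightarrow\quad |g|\leq\hg_{|k|}.
\end{equation}

Windows are ordered by coordinatewise inclusion. For $w=(A,B)$ and $h\in I_X$, let $h_w=h\cap(A\times B)$. The \emph{$w$-type} of $h$ is
\[
(h_w,\ \dom(h)\cap A,\ \im(h)\cap B).
\]
The elements of a given $w$-type form a \emph{$w$-class}, and a union of $w$-classes is \emph{$w$-saturated}. There are finitely many $w$-classes for each $w$, and a $w$-saturated set is saturated for all larger windows. The classes of all windows form a basis for $\Ifour$. Since $W(g,w)$ is $w$-saturated, $\Tau_\Delta\subseteq\Ifour$.

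We say that $w=(A,B)$ is \emph{adapted} to $h$ if $(A)h\subseteq B$ and $(B)h^{-1}\subseteq A$. In this case $h_w=\id_Ah=h\id_B$, and $h_w$ has the same $w$-type as $h$. Every window $(A,B)$ is contained in one adapted to $h$, namely $(A\cup(B)h^{-1},B\cup(A)h)$. In particular, every class contains a finite element.

\begin{lemma}\label{relations}
The relation $\sim$ is a congruence and is preserved by inversion. The relations $\leq$ and $\sqsubseteq$ are transitive, and are preserved by multiplication on either side by elements of $I_X$.
\end{lemma}
\begin{proof}
Since $H$ is a normal subgroup, $\sim$ is an equivalence relation preserved by inversion. It is therefore enough to consider multiplication on the right by $c\in I_X$. The only non-trivial case is that $|g|=s+1$ and $h=\sigma g$, where $\sigma\in H$ permutes $\dom(g)$. Then $gc$ and $hc=\sigma gc$ have the same rank. Either this rank is at most $s$, or $\dom(gc)=\dom(g)$. In both cases $gc\sim hc$.

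If $j\leq k\leq g$ and $k\neq g$, then $\gamma_{|k|}>0$, so $|g|\leq\hg_{|k|}\leq\hg_{|j|}$ by \eqref{wane}. Thus $\leq$ is transitive. If $k\leq g$, then
\[
|gc\setminus kc|\leq|g\setminus k|\leq\gamma_{|k|}\leq\gamma_{|kc|},
\]
so $kc\leq gc$, and likewise $ck\leq cg$. Hence multiplication also preserves $\sqsubseteq$.

Finally, suppose that $j\sim j'\leq k\sim k'\leq g$. If $j'=k$ or $k=k'$, then $j\sqsubseteq g$. Otherwise $|j'|<|k|\leq s+1$, so $j\sim\varnothing$ and $|k|\leq\hg_{|j'|}=\gamma_0$. Either $|k'|=|k|$ or $|k'|\leq s\leq\gamma_0$. Therefore $j\sim\varnothing\leq k'\leq g$, and again $j\sqsubseteq g$.
\end{proof}

\begin{lemma}\label{basis}
If $h\in W(g,w)$ and $w'\supseteq w$ is adapted to $h$, then
\[
h\in W(h_{w'},w')\subseteq W(g,w).
\]
Consequently, the sets $W(h_{w'},w')$ with $w'$ adapted to $h$ decrease as $w'$ grows, and form a neighbourhood basis at $h$ in $\Tau_\Delta$.
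\end{lemma}
\begin{proof}
Write $w=(A,B)$ and $w'=(A',B')$. Since $h$ and $h_{w'}$ have the same $w'$-type, we may assume that $h$ lies in $w'$. Then $h\in V(h,w')\subseteq W(h,w')$.

Choose $k\sqsubseteq g$ with $h\in V(k,w)$, and let $u\in V(l,w')$, where $l\sqsubseteq h$. We must show that $u\in W(g,w)$. If $|l|\leq s$, then $V(l,w')\subseteq V(\varnothing,w')$, and $\varnothing\leq h$ by \eqref{size}, so we may take $l=\varnothing$. In all cases, then, there is $l'$ with the same domain and image as $l$ such that $l\sim l'\leq h$.

Put $j'=k\cap l'$. Multiplying $l'\leq h$ on the left by $\id_{\dom(k)}$ gives $j'\leq k$, and hence $j'\sqsubseteq g$. We claim that
\begin{equation}\label{bounds}
|\dom(u)\cap A|\leq\ha_{|j'|}\qquad\text{and}\qquad|\im(u)\cap B|\leq\hb_{|j'|}.
\end{equation}
By symmetry it suffices to prove the first inequality. If $\alpha_{|l|}>0$, then $|\dom(u)\cap A|\leq\ha_{|l|}\leq\ha_{|j'|}$ by \eqref{wane}. Suppose that $\alpha_{|l|}=0$. Then $\dom(u)\cap A'=\dom(l')\subseteq\dom(h)$. If $\alpha_{|k|}>0$, it follows that
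\[
|\dom(u)\cap A|\leq|\dom(h)\cap A|\leq\ha_{|k|}\leq\ha_{|j'|}.
\]
If $\alpha_{|k|}=0$, then $\dom(h)\cap A=\dom(k)$, so $\dom(u)\cap A\subseteq\dom(k)\cap\dom(l')=\dom(j')$. This proves \eqref{bounds}.

If $l=l'$, put $j=j'$. If $l\neq l'$ and $j'=l'$, put $j=l$. In the remaining case $|j'|<|l'|=s+1$, and we put $j=\varnothing$. In each case $j$ lies in $w$, $j\subseteq u$, and $j\sim j'$. By \eqref{bounds}, $u\in V(j,w)\subseteq W(g,w)$.
\end{proof}

\begin{theorem}\label{continuous}
The topology $\Tau_\Delta$ is a semigroup topology on $I_X$.
\end{theorem}
\begin{proof}
We first show that, for $k\subseteq A\times B$ and $l\subseteq B\times C$ with $A,B,C$ finite,
\begin{equation}\label{product}
V(k,(A,B))\,V(l,(B,C))\subseteq V(kl,(A,C)).
\end{equation}
Let $u$ and $v$ belong to the two factors. Then $kl\subseteq uv$. Put $D=\dom(uv)\cap A$. If $\alpha_{|k|}>0$, then $|D|\leq|\dom(u)\cap A|\leq\ha_{|k|}\leq\ha_{|kl|}$. Otherwise $\dom(u)\cap A=\dom(k)$, so $D=(\dom(v)\cap B)k^{-1}$. If now $\alpha_{|l|}>0$, then $|D|\leq\ha_{|l|}\leq\ha_{|kl|}$. If $\alpha_{|l|}=0$, then $\dom(v)\cap B=\dom(l)$ and $D=\dom(kl)$. The bound on $|\im(uv)\cap C|$ is dual, and \eqref{product} follows.

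Now let $a,b\in I_X$ and $ab\in W(g,(A_0,C_0))$. Put
\[
B=(A_0)a\cup(C_0)b^{-1},\qquad A=A_0\cup(B)a^{-1},\qquad C=C_0\cup(B)b.
\]
The windows $(A,B)$, $(B,C)$, and $(A,C)$ are adapted to $a$, $b$, and $ab$, respectively. Let $a'=\id_Aa$ and $b'=\id_Bb$, so that $a'b'=\id_Aab$. By Lemma~\ref{relations}, $k\sqsubseteq a'$ and $l\sqsubseteq b'$ imply $kl\sqsubseteq a'b'$. Hence \eqref{product} and Lemma~\ref{basis} give
\[
W(a',(A,B))\,W(b',(B,C))\subseteq W(a'b',(A,C))\subseteq W(g,(A_0,C_0)).
\]
The factors on the left are neighbourhoods of $a$ and $b$.
\end{proof}

Given a semigroup topology on $I_X$, we denote closure by $\cl$ and write $g\to h$ if $g\in\cl\{h\}$. Equivalently, every neighbourhood of $g$ is a neighbourhood of $h$. For finite $k\in I_X$ and finite sets $D\supseteq\dom(k)$ and $R\supseteq\im(k)$, let
\begin{align*}
P(k,D)&=\{h\in I_X:k\subseteq h,\ D\subseteq\dom(h)\},\\
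Q(k,R)&=\{h\in I_X:k\subseteq h,\ R\subseteq\im(h)\}.
\end{align*}

\begin{lemma}\label{recover}
In $\Tau_\Delta$, the following hold for all finite $k,g\in I_X$ and all finite $D\supseteq\dom(k)$ and $R\supseteq\im(k)$:
\begin{enumerate}
\item[\rm (D1)] $k\in\cl P(k,D)$ if and only if $|D|\leq\ha_{|k|}$;
\item[\rm (D2)] $k\in\cl Q(k,R)$ if and only if $|R|\leq\hb_{|k|}$;
\item[\rm (D3)] if $k\subseteq g$, then $g\to k$ if and only if $|g|\leq\hg_{|k|}$;
\item[\rm (D4)] if $|k|=|g|$, then $g\to k$ if and only if $g\sim k$.
\end{enumerate}
In particular, $\Tau_\Delta$ is not indiscrete.
\end{lemma}
\begin{proof}
Suppose that $|D|\leq\ha_{|k|}$ and that $k$ lies in $w=(A,B)$. Extending $k$ by an injection from $D\setminus\dom(k)$ to $X\setminus B$ gives an element of $V(k,w)\cap P(k,D)$. So $k\in\cl P(k,D)$. Conversely, suppose that $k\in\cl P(k,D)$, and let $w=(D,\im(k))$. Then $P(k,D)$ meets $V(j,w)$ for some $j\sqsubseteq k$ lying in $w$. Hence
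\[
|j|\leq|k|\leq|D|\leq\ha_{|j|},\qquad|k|\leq\hb_{|j|},\qquad|k|\leq\hg_{|j|}.
\]
By \eqref{min}, $|j|=|k|$ or $|j|\leq|k|\leq s$. So $|D|\leq\ha_{|j|}=\ha_{|k|}$. This proves (D1), and (D2) is dual.

For (D3) and (D4), we show that if $|k|\leq|g|$, then $g\to k$ is equivalent to $k\sqsubseteq g$. If $k\sqsubseteq g$, then $k\in W(g,w)$ whenever $k$ and $g$ lie in $w$, so $g\to k$. If $g\to k$, take such a window and $j\sqsubseteq g$ with $k\in V(j,w)$. Then $j\subseteq k$, and $|k|$ is at most each of $\ha_{|j|},\hb_{|j|},\hg_{|j|}$. By \eqref{min}, $j=k$ or $|k|\leq s$. Hence $k\sim j$ and $k\sqsubseteq g$. Now (D3) follows from \eqref{size}. For (D4), if $k\sim k'\subseteq g$ and $|k|=|g|$, then either $|g|\leq s$ or $k'=g$.

If $\Tau_\Delta$ were indiscrete, then (D1)--(D3) would give $\alpha_0=\beta_0=\gamma_0=\infty$.
\end{proof}

\begin{lemma}\label{order-lemma}
We have $\Tau_\Delta\subseteq\Tau_{\Delta'}$ if and only if $\Delta\preceq\Delta'$. In particular, $\Tau_\Delta=\Tau_{\Delta'}$ only if $\Delta=\Delta'$.
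\end{lemma}
\begin{proof}
If $\Delta\preceq\Delta'$, then the level of $\Delta'$ is at most that of $\Delta$, and the relations $\sim$, $\leq$, $\sqsubseteq$ of $\Delta'$ are contained in those of $\Delta$. So each set $W(g,w)$ for $\Delta'$ is contained in the corresponding set for $\Delta$, and Lemma~\ref{basis} gives $\Tau_\Delta\subseteq\Tau_{\Delta'}$. Conversely, if $\Tau_\Delta\subseteq\Tau_{\Delta'}$, then closures in $\Tau_\Delta$ contain closures in $\Tau_{\Delta'}$, and Lemma~\ref{recover} gives $\Delta\preceq\Delta'$.
\end{proof}

\section{From semigroup topologies to waning data}\label{sec-classify}

In this section we complete the proof of Theorem~\ref{main}. Up to and including Theorem~\ref{classification}, $\Tau$ is a semigroup topology on $I_X$ that is contained in $\Ifour$ and is not indiscrete. Closures, neighbourhoods, and $\to$ refer to $\Tau$. We will use (D1)--(D4) to define a waning datum, and then show that this datum determines $\Tau$.

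We repeatedly use the fact that $g\in\cl E$ implies $agb\in\cl(aEb)$. In particular, $\to$ is a preorder preserved by multiplication.

\begin{lemma}\label{saturation}
Every neighbourhood of an element $g\in I_X$ contains a neighbourhood of $g$ that is $w$-saturated for some window $w$.
\end{lemma}
\begin{proof}
Let $U$ be a neighbourhood of $g$. Since $g=\id_Xg\id_X$ and $\Tau\subseteq\Ifour$, there are an open set $O\ni g$ and a finite set $F$ such that $aOb\subseteq U$ whenever $\id_F\subseteq a$ and $\id_F\subseteq b$. It suffices to show that $U$ contains every $(F,F)$-class meeting $O$.

Let $h$ have the same $(F,F)$-type as $v\in O$. Choose a window $w=(A,B)\supseteq(F,F)$, adapted to $v$, such that $O$ contains the $w$-class of $v$. Replacing $v$ by the union of $v_w$ and a bijection $X\setminus A\to X\setminus B$, we may assume that $v$ has $|X|$ pairs with neither coordinate in $F$.

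Define an injection $(x,y)\mapsto(x',y')$ from $h$ to $v$ as follows. If $x\in F$, take the pair of $v$ with first coordinate $x$. If $y\in F$, take the pair of $v$ with second coordinate $y$. Send the remaining pairs injectively to pairs of $v$ with neither coordinate in $F$. Because the types of $h$ and $v$ agree, this is well defined, $x'\in F$ exactly when $x\in F$, and $y'\in F$ exactly when $y\in F$. Therefore
\[
a=\id_F\cup\{(x,x'):(x,y)\in h\},\qquad b=\id_F\cup\{(y',y):(x,y)\in h\}
\]
are partial bijections, and $h\subseteq avb$. The points of $\dom(a)\setminus\dom(h)$ belong to $F\setminus\dom(v)$ and are fixed by $a$. Hence $h=avb\in U$.
\end{proof}

The middle paragraph of the next proof is the relevant case of Liber's description of the congruences on $I_X$ \cite{Liber}.

\begin{lemma}\label{congruence}
There are $s\in\N$ and a normal subgroup $H$ of $S_{s+1}$ such that, for all $g,h\in I_X$, we have $g\sim h$ if and only if $g\to h$ and $h\to g$. Moreover, {\rm (D4)} holds in $\Tau$.
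\end{lemma}
\begin{proof}
Write $g\approx h$ if $g\to h$ and $h\to g$. This is a congruence, so the class $J$ of $\varnothing$ is an ideal. Every non-empty open set contains a finite element. If $J$ contained all finite elements, then so would every neighbourhood, and the only saturated neighbourhood would be $I_X$. By Lemma~\ref{saturation}, $\Tau$ would be indiscrete. An ideal containing $g$ contains all elements of rank at most $|g|$, and so $J=\{g:|g|\leq s\}$ for some $s\in\N$.

Let $g\approx h$ with $g,h\notin J$. If $Y\subseteq\dom(g)$ has size $s+1$, then $\id_Yh\id_{(Y)g}\approx\id_Yg\id_{(Y)g}\notin J$, so $h$ maps $Y$ onto $(Y)g$. By symmetry, $g$ and $h$ have the same domain and image. If $|g|>s+1$, then each singleton in $\dom(g)$ is an intersection of such sets $Y$, so $g=h$. For a set $Y$ of size $s+1$, the permutations $\sigma$ of $Y$ with $\sigma\approx\id_Y$ form a normal subgroup of $\Sym(Y)$. These subgroups correspond under conjugation by bijections between such sets, so they define a single normal subgroup $H$ of $S_{s+1}$. Two elements $g,h$ with domain $Y$ and the same image satisfy $g\approx h$ exactly when $gh^{-1}\approx\id_Y$. Thus $\approx$ equals $\sim$.

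For (D4), suppose that $g\to k$, where $g$ and $k$ have the same finite rank. There are finitely supported $\sigma,\pi\in\Sym(X)$ with $k=\sigma g\pi$. Then $g\to\sigma g\pi\to\sigma^2g\pi^2\to\cdots$. As $\sigma$ and $\pi$ have finite order, this sequence returns to $g$. So $k\to g$.
\end{proof}

\begin{lemma}\label{functions}
There are waning functions $\alpha,\beta,\gamma$ such that {\rm (D1)--(D3)} hold in $\Tau$.
\end{lemma}
\begin{proof}
The maps $h\mapsto\sigma h\pi$, for $\sigma,\pi\in\Sym(X)$, are homeomorphisms. So the truth of $k\in\cl P(k,D)$ depends only on $|k|$ and $|D|$. This statement holds for $D=\dom(k)$, and remains true when $D$ shrinks. Hence (D1) defines a function $\alpha:\N\to\N\cup\{\infty\}$. Dually, (D2) defines $\beta$. Similarly, for $k\subseteq g$ the truth of $g\to k$ depends only on $|k|$ and $|g|$. If $g\to k$ and $k\subseteq g'\subseteq g$, then multiplying on the left by $\id_{\dom(g')}$ gives $g'\to k$. So (D3) defines $\gamma$.

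Fix $k$ of rank $n+1$ and $x\in\dom(k)$. Put $e=\id_{X\setminus\{x\}}$ and $j=ek$.

Suppose that $m$ is an integer with $1\leq m\leq\alpha_{n+1}$, and choose $D\supseteq\dom(k)$ of size $n+1+m$. Multiplying $k\in\cl P(k,D)$ on the left by $e$ gives $j\in\cl P(j,D\setminus\{x\})$, so $\alpha_n\geq1$. Therefore $j\in\cl P(j,\dom(k))$. Multiplying on the left by $\id_{\dom(k)}$, we find that $j$ is in the closure of
\[
L=\{l\in I_X:j\subseteq l,\ \dom(l)=\dom(k)\}.
\]
Every $l\in L$ has rank $n+1$, so $l\in\cl P(l,D)\subseteq\cl P(j,D)$. Hence $j\in\cl P(j,D)$, that is, $\alpha_n\geq m+1$. This shows that $\alpha$ is waning, and dually so is $\beta$.

Suppose that $m$ is an integer with $1\leq m\leq\gamma_{n+1}$, and choose $g\supseteq k$ of rank $n+1+m$. Then $g\to k$, so $eg\to j$ and $\gamma_n\geq1$. Hence $g\to k\to j$, which gives $\gamma_n\geq m+1$.
\end{proof}

The functions $\alpha$ and $\beta$ were defined separately. The next lemma shows that the errors they allow can occur together.

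\begin{lemma}\label{rectangle}
If $k$ lies in $w$ and $U$ is a $w$-saturated neighbourhood of $k$, then $V(k,w)\subseteq U$, where $V(k,w)$ is defined using the functions of Lemma~\ref{functions}.
\end{lemma}
\begin{proof}
Let $w=(A,B)$ and $e=\id_{\im(k)}$. Since $k=ke$, Lemma~\ref{saturation} provides a finite set $F\supseteq A\cup B$ and $(F,F)$-saturated neighbourhoods $U_1$ of $k$ and $U_2$ of $e$ with $U_1U_2\subseteq U$.

Let $h\in V(k,w)$, and put $D=\dom(h)\cap A$ and $R=\im(h)\cap B$. We may replace $h$ by any element of the same $w$-type. Take one consisting of $h_w$, of pairs sending $D\setminus\dom(h_w)$ outside $F$, and of pairs sending points outside $F$ onto $R\setminus\im(h_w)$. Then $\dom(h)\cap F=D$ and $\im(h)\cap F=R$.

Let $c:X\to X$ be an injection that fixes $\im(k)$ pointwise and maps all other points outside $F$. By (D1) and (D2),
\[
k=\id_Dkc\in\cl\big(\id_DP(k,D)c\big),\qquad
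e=c^{-1}e\id_R\in\cl\big(c^{-1}Q(e,R)\id_R\big).
\]
Every element of $\id_DP(k,D)c$ has $(F,F)$-type $(k,D,\im(k))$. So $U_1$ contains all elements of this type, including $hc$. Every element of $c^{-1}Q(e,R)\id_R$ has $(F,F)$-type $(e,\im(k),R)$. So $U_2$ contains all elements of this type, including $c^{-1}\id_{\im(h)}$. Therefore $h=(hc)(c^{-1}\id_{\im(h)})\in U$.
\end{proof}

\begin{lemma}\label{is-datum}
The tuple $\Delta=(\alpha,\beta,\gamma,H)$ given by Lemmas~\ref{congruence} and~\ref{functions} is a waning datum of level $s$.
\end{lemma}
\begin{proof}
Let $|k|=n\leq s$, so that $k$ and $\varnothing$ have the same neighbourhoods. For finite $g\supseteq k$, we have $g\to k$ if and only if $g\to\varnothing$. By (D3), $\hg_n=\gamma_0$. If $k\in\cl P(k,D)$, then $\varnothing\in\cl P(\varnothing,D)$. Hence $\ha_n\leq\alpha_0$, and dually $\hb_n\leq\beta_0$. Taking $n=s$ shows that $\alpha_0,\beta_0,\gamma_0\geq s$.

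Let $D\supseteq\dom(k)$ be finite with $|D|\leq\alpha_0$. Let $U$ be a $w$-saturated neighbourhood of $k$, where $k$ lies in $w=(A,B)$. By Lemma~\ref{rectangle}, $V(\varnothing,w)\subseteq U$. Since $n\leq\beta_0$, extending $k$ by an injection from $D\setminus\dom(k)$ to $X\setminus B$ gives an element of $V(\varnothing,w)\cap P(k,D)$. By Lemma~\ref{saturation}, $k\in\cl P(k,D)$. Thus $\ha_n=\alpha_0$, and dually $\hb_n=\beta_0$.

Finally, suppose that $\alpha_0,\beta_0,\gamma_0$ all exceed $s$, and let $|g|=s+1$. Then $g\to\varnothing$ by (D3), and $\varnothing\to g$ by Lemmas~\ref{saturation} and~\ref{rectangle}. This contradicts Lemma~\ref{congruence}.
\end{proof}

\begin{theorem}\label{classification}
For the waning datum $\Delta$ of Lemma~\ref{is-datum}, we have $\Tau=\Tau_\Delta$.
\end{theorem}
\begin{proof}
We first show that $\Tau\subseteq\Tau_\Delta$. Let $U$ be a saturated $\Tau$-neighbourhood of $g\in I_X$. Choose $w$ adapted to $g$ and so large that $U$ is $w$-saturated and the interior of $U$ contains the $w$-class of $g$. Then $U$ is a neighbourhood of $g_w$. If $k\sqsubseteq g_w$, then $g_w\to k$ by (D3) and Lemma~\ref{congruence}, so $U$ is a neighbourhood of $k$. By Lemma~\ref{rectangle}, $W(g_w,w)\subseteq U$. In view of Lemma~\ref{saturation}, this proves $\Tau\subseteq\Tau_\Delta$.

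For the reverse inclusion, let $w=(A,B)$ be adapted to $g$, and put $a=g_w$. We must show that $W(a,w)$ is a $\Tau$-neighbourhood of $g$. There are only finitely many $w$-classes, so the union of those whose closures contain $g$ is a neighbourhood of $g$. It therefore suffices to take a $w$-class $E$ with $g\in\cl E$ and to show that $E\subseteq W(a,w)$. Let $(k,D,R)$ be the type of $E$.

Since $\id_AE\id_B=\{k\}$, we have $a\to k$. Put
\[
a_1=a\id_{\im(k)},\qquad k_1=k\id_{\im(a)}.
\]
Multiplying $a\to k$ on the right by $\id_{\im(a)\cap\im(k)}$ gives $a_1\to k_1$. These two elements have the same image, so $a_1\sim k_1$ by (D4). Multiplying instead by $\id_{\im(a)}$ gives $a\to k_1$. Hence $a\to a_1$, and $a_1\leq a$ by (D3). Thus $k_1\sqsubseteq a$.

Let $Z=\im(k)\cup(X\setminus B)$. Every element of $E$ maps $D$ into $Z$, and so $\id_AE\id_Z\subseteq P(k_1,D)$. Also $\id_Ag\id_Z=a_1$. Hence $a_1\in\cl P(k_1,D)$. Since $k_1\to a_1$, it follows that $k_1\in\cl P(k_1,D)$, and (D1) gives
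\[
|D|\leq\ha_{|k_1|}.
\]
Dually, $k_2=\id_{\dom(a)}k$ satisfies $k_2\sim\id_{\dom(k)}a$ and $|R|\leq\hb_{|k_2|}$.

If $|k_1|>s$, then $\dom(k_1)=\dom(a_1)\subseteq\dom(a)$, so $k_1\subseteq k_2$. Dually, if $|k_2|>s$, then $k_2\subseteq k_1$. So either $k_1=k_2$, or both have rank at most $s$. In both cases $\hb_{|k_2|}=\hb_{|k_1|}$. Therefore $E\subseteq V(k_1,w)\subseteq W(a,w)$.
\end{proof}

It remains to relate the other conditions of Theorem~\ref{main} to $\Ifour$. The next lemma rests on a representation of $I_X$ as a quotient space of a symmetric group, which comes from \cite{EJMMMP} and \cite{PU}. We include the argument for completeness.

\begin{lemma}\label{units}
If a semigroup topology $\Tau$ on $I_X$ induces on $\Sym(X)$ a topology contained in the pointwise topology, then $\Tau\subseteq\Ifour$.
\end{lemma}
\begin{proof}
Fix a bijection $u:X\to Y$, where $Y\subseteq X$ and $|X\setminus Y|=|X|$. Any $t\in I_X$ with only finitely many pairs outside $Y\times Y$ extends to a permutation with no further pairs in $Y\times Y$. Indeed, give the points of $Y\setminus\dom(t)$ images outside $Y$, and the points of $Y\setminus\im(t)$ preimages outside $Y$, leaving $|X|$ points unused on each side. Then match the unused points.

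Let $g\in U\in\Tau$. Taking $t=u^{-1}gu$, we obtain $\sigma\in\Sym(X)$ with $u\sigma u^{-1}=g$. By hypothesis, there is a finite $\sigma_0\subseteq\sigma$ such that $u\pi u^{-1}\in U$ for every permutation $\pi\supseteq\sigma_0$. Let $F=(\dom(\sigma_0)\cup\im(\sigma_0))u^{-1}$. The elements $h$ whose pairs with a coordinate in $F$ are exactly those of $g$ form an $\Ifour$-neighbourhood of $g$. For such $h$, the set $t=u^{-1}hu\cup\sigma_0$ is a partial bijection with $t\cap(Y\times Y)=u^{-1}hu$. Extending $t$ to a permutation $\pi$ as above, we get $h=u\pi u^{-1}\in U$.
\end{proof}

We need the following case of \cite[Theorem 6.24]{KR}, which applies because $\Sym(\N)$ has ample generics: \emph{if $G$ is a topological group in which no non-empty open set has $2^{\aleph_0}$ pairwise disjoint translates, then every homomorphism from $\Sym(\N)$, with the pointwise topology, to $G$ is continuous.} The group $G$ need not be Hausdorff, since one may factor out the closure of the identity.

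\begin{lemma}\label{discrete}
If $\Tau$ is a semigroup topology on $I_\N$ and $\Tau\not\subseteq\Ifour$, then $(I_\N,\Tau)$ has a discrete subspace consisting of $2^{\aleph_0}$ involutions.
\end{lemma}
\begin{proof}
Let $G$ be $\Sym(\N)$ with the topology generated by the sets $U\cap\Sym(\N)$ and $U^{-1}\cap\Sym(\N)$, for $U\in\Tau$. This is a join of two semigroup topologies that are exchanged by inversion, so $G$ is a topological group. By Lemma~\ref{units}, the identity map from $\Sym(\N)$ with the pointwise topology to $G$ is not continuous. Hence $G$ has $2^{\aleph_0}$ disjoint non-empty open sets, and so it has a discrete subspace $K$ of that cardinality.

Define $u,v\in I_\N$ by $(n)u=2n$ and $(n)v=2n+1$. For $\sigma\in\Sym(\N)$, the permutation
\[
\sigma^*=u^{-1}\sigma v\cup v^{-1}\sigma^{-1}u
\]
is an involution with $u\sigma^*v^{-1}=\sigma$ and $v\sigma^*u^{-1}=\sigma^{-1}$. These identities show that $\sigma^*\mapsto\sigma$ is a continuous bijection from the subspace $\{\sigma^*:\sigma\in K\}$ of $(I_\N,\Tau)$ to $K$. So this subspace is discrete.
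\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{units} gives (i)$\Rightarrow$(ii), and Theorem~\ref{classification} gives (ii)$\Rightarrow$(iii). We have (iii)$\Rightarrow$(i) because $\Tau_\Delta\subseteq\Ifour$, and $\Ifour$ induces the pointwise topology on $\Sym(X)$. If $X=\N$, there are countably many sets $W(g,w)$, so (iii)$\Rightarrow$(iv). Clearly (iv)$\Rightarrow$(v), and (v)$\Rightarrow$(ii) is Lemma~\ref{discrete}. The last assertion follows from Theorem~\ref{continuous} and Lemmas~\ref{recover} and~\ref{order-lemma}.
\end{proof}

\begin{remark}
Condition (iv) cannot be weakened to ``separable and first countable'', even for Hausdorff topologies. The sets $\{h:h\subseteq g\}$, for $g\in I_\N$, generate a semigroup topology, since multiplication preserves inclusion. Its join with $\Ifour$ is a first countable Hausdorff semigroup topology in which the finite elements are dense and $\Sym(\N)$ is discrete.
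\end{remark}

\section{Proofs of the remaining main results}\label{sec-rest}

Applied to $\Tau_\Delta$, the construction of Section~\ref{sec-classify} returns $\Delta$, by Lemma~\ref{order-lemma}. So Lemma~\ref{congruence} says that two elements have the same $\Tau_\Delta$-neighbourhoods precisely when they are $\sim$-related. Hence $M_\Delta=(I_X,\Tau_\Delta)/{\sim}$ is a $T_0$ topological semigroup, and $\Tau_\Delta$ is the pull-back of its topology. We write $[h]$ for the $\sim$-class of $h$, and identify unions of $\sim$-classes with subsets of $M_\Delta$.

\begin{lemma}\label{hausdorff}
If $M_\Delta$ is $T_1$, then $\gamma_0=\min\{\alpha_0,\beta_0\}$. Conversely, if this equality holds, then $M_\Delta$ is Hausdorff, and for $X=\N$ it is homeomorphic to $\N^\N$.
\end{lemma}
\begin{proof}
Let $|g|=s+1$. If $\gamma_0>s$, then $g\to\varnothing$. If $\min\{\alpha_0,\beta_0\}>s$, then $\varnothing\to g$. Since $g\not\sim\varnothing$, neither is possible when $M_\Delta$ is $T_1$.

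For the converse, we may assume by symmetry that $\alpha_0=\gamma_0=s$. Then $\ha_n=\hg_n=\max\{n,s\}$ for all $n$. So $k\sqsubseteq g$ just means $k\sim g$, and
\begin{equation}\label{simple}
W(g,(A,B))=\{h\in I_X:\id_Ah\sim g\text{ and }|\im(h)\cap B|\leq\hb_{|g|}\}.
\end{equation}
For finite $A$, consider the map $p_A:[h]\mapsto[\id_Ah]$. By \eqref{simple} and Lemma~\ref{basis}, it is locally constant. These maps separate the points of $M_\Delta$. Indeed, suppose that $\id_Ag\sim\id_Ah$ for all finite $A$. If $g$ and $h$ are finite, then $g\sim h$. If one is infinite, then $\id_Ag=\id_Ah$ for all large $A$, so $g=h$. Thus $M_\Delta$ is Hausdorff.

Now let $X=\N$, and identify $n$ with $\{0,\dots,n-1\}$. Give the countable image $M_n$ of $p_n$ the discrete topology, and let $\Theta$ be the topology on $M_\Delta$ induced by the injection $(p_n)_n:M_\Delta\to\prod_nM_n$. We claim that the image of this injection is the closed set of sequences $(c_n)_n$ with $(c_n)p_m=c_m$ for all $m\leq n$. Take such a sequence. If every $c_n$ is $[\varnothing]$, it comes from $[\varnothing]$. If some $c_m$ has rank greater than $s+1$, then the classes $c_n$ with $n\geq m$ are singletons whose members form an increasing chain, and the sequence comes from the union of this chain. Otherwise some $c_m$ has rank $s+1$ and $c_n=c_m$ for all $n\geq m$, so the sequence comes from $c_m$. This proves the claim, and so $\Theta$ is Polish.

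For finite $B$ and $r\geq s$, the set $\{h:|\im(h)\cap B|>r\}$ is $\Theta$-open. Indeed, if $h$ belongs to it and $(B)h^{-1}\subseteq n$, then $\id_nh$ has rank greater than $s$, so all members of $[\id_nh]$ have the same image, which contains $\im(h)\cap B$. Since $\hb_{|g|}\geq s$, every set \eqref{simple} is therefore $\Theta$-closed.

We finish with the same two classical facts as in the proof of \cite[Theorem 2.5]{BEMP}. First, the topology generated by a Polish topology and countably many of its closed sets is Polish \cite[Lemmas 13.2 and 13.3]{Kechris}. So $M_\Delta$ is Polish, and the sets \eqref{simple} form a basis of clopen sets. Second, a non-empty zero-dimensional Polish space whose compact subsets have empty interior is homeomorphic to $\N^\N$ \cite[Theorem 7.7]{Kechris}. It remains to check that no set \eqref{simple} is compact. Choose $Y$ of size $s+1$ disjoint from $A$. The set \eqref{simple} contains $g\cup t$ for every injection $t:Y\to\N\setminus B$. Hence the locally constant map $p_Y$ takes infinitely many values on it.
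\end{proof}

\begin{proof}[Proof of Theorem~\ref{separation}]
The congruence $\sim$ is equality exactly when $s=0$, which gives (a). Part (b) follows from (a) and Lemma~\ref{hausdorff}. Inversion carries $\Tau_{(\alpha,\beta,\gamma,H)}$ to $\Tau_{(\beta,\alpha,\gamma,H)}$, so (c) follows from Lemma~\ref{order-lemma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotients}]
Let $\phi:I_\N\to M$ be a surjective homomorphism, and let $\Tau$ be the pull-back of the topology of $M$. This is a semigroup topology and is not indiscrete. The map $\phi$ sends each discrete subspace of $(I_\N,\Tau)$ injectively onto a discrete subspace of $M$. By Theorem~\ref{main}, $\Tau=\Tau_\Delta$ for some $\Delta$. Since $M$ is $T_1$, two elements have the same image under $\phi$ exactly when they have the same neighbourhoods. So $\phi$ induces a topological isomorphism $M_\Delta\to M$. Both assertions now follow from Lemma~\ref{hausdorff}.
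\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
The first assertion is Lemma~\ref{order-lemma}. By Theorem~\ref{main}, the poset in question is obtained from the countable poset of waning data by adjoining a least element, so it is independent of $X$. It is a complete lattice because any join of semigroup topologies is a semigroup topology.

For the last assertion, it suffices to show that every infinite sequence $\Delta_0,\Delta_1,\dots$ of waning data has terms with $i<j$ and $\Delta_j\preceq\Delta_i$. Encode each waning function other than the constant $\infty$ by the finite word of its non-zero values. By Higman's lemma \cite{Higman}, every infinite sequence of finite words over the well-ordered set $\N\cup\{\infty\}$ has an infinite subsequence in which each word is dominated, letter by letter, by a subsequence of the next word. Our words are non-increasing, so such domination implies pointwise domination of the corresponding functions. Hence every infinite sequence of waning functions has an infinite pointwise non-decreasing subsequence.

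Passing to subsequences three times, we may assume that each of the three functions of $\Delta_i$ is pointwise non-decreasing in $i$. If $\Delta_i$ and $\Delta_j$ have different levels for some $i<j$, then $\Delta_j\preceq\Delta_i$. Otherwise all terms have the same level $s$. Since $S_{s+1}$ is finite, two terms $\Delta_i$ and $\Delta_j$ with $i<j$ have the same normal subgroup, and again $\Delta_j\preceq\Delta_i$.
\end{proof}

\end{document}
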